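\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{introthm}{Theorem}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\hyp}{\mathbb H^2}
\newcommand{\disk}{\mathbb D}
\newcommand{\dhyp}{d_{\mathrm{hyp}}}
\newcommand{\rhohyp}{\rho_{\mathrm{hyp}}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Grafting rays and Teichm\"uller geodesics]
{A Short Proof that Grafting Rays Stay Near Teichm\"uller Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Dumas and Rafi proved that the grafting ray and the Teichm\"uller
ray determined by a thick hyperbolic surface and a measured lamination
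remain a uniformly bounded distance apart. We give a short proof of their
theorem, with or without punctures.

For a weighted simple closed curve, both rays are obtained by inserting a
cylinder along a closed geodesic, in the hyperbolic metric for one and in a
flat metric for the other. The tree dual to the curve shows that the
resulting surfaces have uniformly quasi-isometric universal covers, and a
length--area argument converts this into a bound on Teichm\"uller distance.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type with $\chi(S)<0$, let $\T(S)$
be its Teichm\"uller space, and let $\ML(S)$ be the space of compactly
supported measured laminations on $S$. Two paths in $\T(S)$ are associated
to a point $X\in\T(S)$ and a nonzero $\lambda\in\ML(S)$. One is the grafting
ray $s\mapsto\gr(s\lambda,X)$. The other is the Teichm\"uller ray
$t\mapsto\G(t,\lambda,X)$, which leaves $X$ with vertical foliation
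proportional to $\lambda$ and has unit speed in the Teichm\"uller metric
$d_\T$.

Our purpose is to give a short proof of the following theorem.

\begin{introthm}[Choi--Dumas--Rafi \cite{CDR}]\label{thm:main}
For every $\epsilon>0$ there is a constant $K=K(\epsilon,S)$ such that if
$X\in\T(S)$ is $\epsilon$--thick and $\lambda\in\ML(S)$ has hyperbolic
length $\ell_X(\lambda)=1$, then
\[
d_\T\big(\gr(e^{2t}\lambda,X),\,\G(t,\lambda,X)\big)\le K
\qquad\text{for all } t\ge0.
\]
\end{introthm}

We call $X$ \emph{$\epsilon$--thick} if it has no closed geodesic shorter
than $2\epsilon$. For a closed surface this means that the injectivity
radius is at least $\epsilon$.

The proof goes as follows. Since $K$ is to be independent of $\lambda$, it
suffices by continuity to treat a weighted simple closed curve. The
Teichm\"uller ray is then itself a kind of grafting ray: it is obtained by
inserting a Euclidean cylinder along a closed geodesic of a flat metric on
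$X$. So we must show that the result of grafting does not depend much on
the nonpositively curved metric in which it is performed. For this we use a
criterion that bounds Teichm\"uller distance from coarse information alone
(\S\ref{sec:criterion}).

\begin{introthm}\label{thm:criterion}
Let $Y$ and $Z$ be marked closed Riemann surfaces of the same genus, at
least two, each equipped with a conformal metric. Suppose that in the
universal covers $\tilde Y$ and $\tilde Z$, every ball of radius $r$ has
area at most $V(r)$. Suppose also that there are $A\ge1$ and an equivariant
map $\Phi\colon\tilde Y\to\tilde Z$, not necessarily continuous, such that
\begin{equation}\label{eq:qi}
d(\Phi x,\Phi y)\le A\,d(x,y)+A,\qquad d(x,y)\le A\,d(\Phi x,\Phi y)+A
\end{equation}
for all $x,y\in\tilde Y$. Then $d_\T(Y,Z)$ is bounded in terms of $A$ and
the function $V$.
\end{introthm}

Let $\Sigma=\hyp/\Gamma$ be a closed hyperbolic surface, with length element
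$\rhohyp$, and let $L\ge1$. We call a conformal metric $\rho$ on $\Sigma$
\emph{$L$--tame} if its distance function $d_\rho$ on $\hyp$ is
$\mathrm{CAT}(0)$ and
\begin{equation}\label{eq:tame}
\rho\le L\,\rhohyp,\qquad \dhyp\le L\,d_\rho+L .
\end{equation}
Given a $\rho$--geodesic multicurve $c$, let $M(\rho,c,h)$ be the surface
obtained by inserting a Euclidean cylinder of height $h$ along each
component of $c$. In \S\ref{sec:tree} we verify the hypotheses of
Theorem~\ref{thm:criterion} for these surfaces, and obtain:

\begin{introthm}\label{thm:compare}
Let $\rho_0,\rho_1$ be $L$--tame metrics on a closed hyperbolic surface
$\Sigma$ of diameter at most $L$. Let $c_i$ be a $\rho_i$--geodesic
multicurve, and suppose that an isotopy of $\Sigma$ carries $c_0$ to $c_1$.
Then for all $h>0$,
\[
d_\T\big(M(\rho_0,c_0,h),\,M(\rho_1,c_1,h)\big)\le K_0(L),
\]
where $K_0(L)$ depends only on $L$.
\end{introthm}

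Theorem~\ref{thm:main} for closed surfaces follows in
\S\ref{sec:conclusion}. In \S\ref{sec:punctures} we treat punctured
surfaces by applying Theorem~\ref{thm:compare} on a branched cover.

\subsection*{Related results and references}
D\'iaz and Kim \cite{DK} compared the two rays for weighted multicurves,
with a bound that depends on the multicurve. The proof in \cite{CDR} is the
only earlier proof of the uniform statement that we know. It builds
quasiconformal maps from rectangle decompositions at special base points,
and uses pseudo-Anosov maps to reach all laminations. It then moves the base
points, using Rafi's fellow traveling theorem \cite{Rafi} and a Lipschitz
estimate that comes from extending grafting holomorphically to nearly
Fuchsian groups. None of these steps is needed here. (The Lipschitz and
extension theorems are of independent interest, and we do not reprove them.)
Gupta \cite{Gupta1,Gupta2} showed that each grafting ray is asymptotic to
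some Teichm\"uller ray, which is a finer but less uniform comparison; see
also Baba \cite{Baba} and Saleel \cite{Saleel}.

Several of our tools are borrowed. The proof of Theorem~\ref{thm:criterion}
adapts the local averaging by which Kanai \cite{Kanai} and Holopainen
\cite{Holopainen} transfer Dirichlet integrals across quasi-isometries. The
same device is used to compare combinatorial and analytic moduli, as in
\cite{BK}. The two projections in \S\ref{sec:tree} are the collapsing and
co-collapsing maps, which Tanigawa \cite{Tanigawa} and Dumas \cite{Dumas}
studied by harmonic map methods. Lemma~\ref{lem:flat} is well known (compare
\cite{Minsky}), as is the use of branched covers to remove punctures.

\section{Background}\label{sec:background}

In this section we fix conventions and state the classical results that we
use.

\subsection{Conformal metrics}
Unless it is called Borel, a \emph{conformal metric} $\rho(z)|dz|$ on a
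closed Riemann surface has continuous density and finitely many zeros. We
write $\ell_\rho$ for length and $d_\rho$ for the induced distance on the
universal cover. This distance is proper and induces the usual topology.
Balls are open.

If $\phi\ne0$ is a holomorphic quadratic differential on a closed surface,
then $|\phi|^{1/2}$ is a conformal metric of area $\|\phi\|$. It is flat
except for cone points of angle greater than $2\pi$, so its distance
function $d_\phi$ is $\mathrm{CAT}(0)$. We refer to \cite{BH} for the basic
properties of such spaces. We also use the Morse lemma
\cite[Thm.~III.H.1.7]{BH}: a bi-infinite quasi-geodesic in $\hyp$ is at
bounded Hausdorff distance from a geodesic, and the bound depends only on
the quasi-geodesic constants.

\subsection{Grafting}
By a \emph{$\rho$--geodesic multicurve} we mean a nonempty finite union $c$
of disjoint simple closed $\rho$--geodesics, near which $\rho$ is smooth,
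positive, and of constant curvature. Cut along $c$ and glue in
$c\times[0,h]$, with the product metric and without twisting. The result is
a Riemann surface $M(\rho,c,h)$ with a conformal metric. It is marked by the
homotopy equivalence that collapses $c\times[0,h]$ to $c$. The same
construction applies to a punctured surface.

When $\rho$ is the hyperbolic metric of $X$ and $c$ is the geodesic in the
class $\gamma$, this surface is $\gr(h\gamma,X)$. Weighted simple closed
curves are dense in $\ML(S)$, and $\gr(\lambda,X)$ is defined for general
$\lambda$ by Thurston's continuous extension (see \cite{KT,McMullen}).

\subsection{Teichm\"uller rays}\label{sec:rays}
For $X\in\T(S)$ and $\lambda\in\ML(S)$ there is a unique holomorphic
quadratic differential $q(X,\lambda)$ on $X$, with at most simple poles at
the punctures, whose vertical measured foliation represents $\lambda$. It
depends continuously on $(X,\lambda)$ \cite{HM,Gardiner}. The surface
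$\G(t,\lambda,X)$ is obtained by multiplying horizontal distances in its
flat metric by $e^{2t}$, and it depends continuously on $\lambda\neq0$.

If $\lambda=w\gamma$ is a weighted simple closed curve, then $q(X,\lambda)$
is the Jenkins--Strebel differential \cite{Strebel}. Its closed vertical
trajectories are homotopic to $\gamma$ and fill one cylinder of height $w$,
whose complement is a finite graph.

\subsection{Extremal length}
Let $\alpha$ be the homotopy class of an essential simple closed curve on a
closed Riemann surface $Y$. Its extremal length is
\[
\Ext_Y(\alpha)=\sup_\sigma\frac{\ell_\sigma(\alpha)^2}{\area(\sigma)},
\]
where $\sigma$ ranges over Borel conformal metrics of finite positive area,
and $\ell_\sigma(\alpha)$ is the infimal length of a rectifiable curve in
the class. The supremum is attained by $|q(Y,\alpha)|^{1/2}$ \cite{Strebel}.
Kerckhoff's formula \cite{Kerckhoff} states that
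\begin{equation}\label{eq:kerckhoff}
d_\T(Y,Z)=\frac12\log\sup_\alpha\frac{\Ext_Z(\alpha)}{\Ext_Y(\alpha)}.
\end{equation}

\section{Quasi-isometries and extremal length}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}. Denote the given
metrics by $\rho_Y$ and $\rho_Z$. Balls, areas, and the distance $d$ refer
to these metrics. We begin with a length--area estimate.

\begin{lemma}\label{lem:lengtharea}
Let $\phi\neq0$ be a holomorphic quadratic differential on $Z$, and let
$\mu=|\phi|$ be its area measure, lifted to $\tilde Z$. If
$z,z'\in\tilde Z$ and $d(z,z')<r$, then
\[
d_\phi(z,z')^2\le V(r+1)\,\mu\big(B(z,r+1)\big).
\]
\end{lemma}

\begin{proof}
Let $J$ be the $\phi$--geodesic from $z$ to $z'$. Through each interior
point $p$ of $J$ with $\phi(p)\ne0$, draw the $\phi$--straight line $\nu_p$
perpendicular to $J$, continued in each direction forever or until it
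reaches a zero of $\phi$. Since $d_\phi$ is $\mathrm{CAT}(0)$, every point
of $\nu_p$ has $p$ as its unique nearest point on $J$. Hence the $\nu_p$ are
pairwise disjoint, and only countably many of them reach a zero. Discard
these.

Each remaining $\nu_p$ is a properly embedded line that crosses $J$ exactly
once, so it separates $z$ from $z'$. It therefore meets the connected set
$B(z,r)$. It also leaves $B=B(z,r+1)$, and so
$\ell_{\rho_Z}(\nu_p\cap B)\ge1$. On the union of these lines, $\mu$ is the
product of $\phi$--length along $J$ and $\phi$--length along the lines.
Fubini's theorem and the Cauchy--Schwarz inequality give
\[
d_\phi(z,z')\le\int_J\ell_{\rho_Z}(\nu_p\cap B)\,dp
\le\int_B\frac{\rho_Z}{|\phi|^{1/2}}\,d\mu
\le\big(\area(B)\,\mu(B)\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix an essential simple closed curve $\alpha$, and let $\phi$ be
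$q(Z,\alpha)$ scaled to have area one, so that
$\Ext_Z(\alpha)=\ell_\phi(\alpha)^2$. We transfer the measure $\mu=|\phi|$
to $Y$ by averaging. Put $r=3A$ and
\[
W=\bigcup_{x\in\tilde Y}B(x,2)\times B(\Phi x,r+1)
\subset\tilde Y\times\tilde Z .
\]
This set is open and invariant under the diagonal action of the deck group.
Thus
\[
m(y)=\mu\{z:(y,z)\in W\}
\]
descends to a positive Borel function on $Y$. We estimate $\Ext_Y(\alpha)$
using the Borel metric $\sigma=\sqrt m\,\rho_Y$.

\smallskip\noindent\emph{Step 1: Area.}
By the second inequality in \eqref{eq:qi}, any two points of a slice
$\{y:(y,z)\in W\}$ are at distance less than $r'=A(2r+2)+A+4$. So each slice
has area at most $V(r')$. Computing the product measure of the quotient of
$W$ in both orders, we get
\[
\area(\sigma)=\int_Y m\,\rho_Y^2
=\int_Z\area\{y:(y,z)\in W\}\,d\mu(z)\le V(r').
\]

\smallskip\noindent\emph{Step 2: Length.}
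Let $\beta\subset Y$ be a rectifiable curve in the class $\alpha$, and
choose an integer $n$ with $n\,\ell_{\rho_Y}(\beta)\ge1$. The $n$--fold
iterate of $\beta$ lifts to a path from a point $y_0$ to $g^ny_0$, where the
deck transformation $g$ represents $\alpha$. Cut this path at points
$y_0,y_1,\dots,y_k=g^ny_0$ into arcs $I_1,\dots,I_k$ whose
$\rho_Y$--lengths lie in $[1,2)$.

By \eqref{eq:qi}, $d(\Phi y_{j-1},\Phi y_j)<r$. Every $y\in I_j$ lies in
$B(y_j,2)$, so $m(y)\ge\mu(B(\Phi y_j,r+1))$. Hence
Lemma~\ref{lem:lengtharea} gives
\[
d_\phi(\Phi y_{j-1},\Phi y_j)\le\sqrt{V(r+1)}\,\inf_{I_j}\sqrt m
\le\sqrt{V(r+1)}\;\ell_\sigma(I_j).
\]
In the $\mathrm{CAT}(0)$ space $(\tilde Z,d_\phi)$, the translation length
of $g^n$ is $n\,\ell_\phi(\alpha)$. Summing over $j$ and using equivariance,
we obtain
\[
n\,\ell_\phi(\alpha)\le d_\phi(\Phi y_0,g^n\Phi y_0)
\le n\sqrt{V(r+1)}\;\ell_\sigma(\beta).
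\]

\smallskip
The two steps show that $\Ext_Z(\alpha)\le V(r+1)V(r')\Ext_Y(\alpha)$ for
every $\alpha$. By \eqref{eq:kerckhoff},
$d_\T(Y,Z)\le\frac12\log\big(V(r+1)V(r')\big)$.
\end{proof}

\section{Grafting and the dual tree}\label{sec:tree}

In this section we prove Theorem~\ref{thm:compare}. We first study a single
surface $M=M(\rho,c,h)$, where $\rho$ is an $L$--tame metric on
$\Sigma=\hyp/\Gamma$.

\subsection{Two projections}
Call the components of the preimage of $c$ in $\hyp$ \emph{leaves}. They
form a locally finite family of disjoint complete $\rho$--geodesics. The
dual tree $T$ has one vertex for each complementary region and one edge $e$
for each leaf $c_e$. Give every edge length $h$.

The universal cover $\tilde M$ is obtained from $(\hyp,\rho)$ by replacing
each leaf $c_e$ with the closed Euclidean strip $c_e\times e$. There are two
equivariant $1$--Lipschitz maps
\[
\kappa\colon\tilde M\to(\hyp,d_\rho),\qquad\tau\colon\tilde M\to T.
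\]
On a strip they are the projections to the two factors. On a complementary
region, $\kappa$ is the identity and $\tau$ is constant, with value the
corresponding vertex.

Geodesics in $(\hyp,d_\rho)$ are unique, and near the leaves they do not
branch, since $\rho$ is smooth there. This has the following consequence.
\begin{itemize}
\item[$(*)$] A $\rho$--geodesic segment $J$ either lies in a leaf, or meets
each leaf at most once and transversely. In either case, the edges dual to
the leaves that meet $J$ lie on one geodesic segment of $T$.
\end{itemize}

\begin{lemma}\label{lem:distance}
For $x,y\in\tilde M$, put
$D(x,y)=\dhyp(\kappa x,\kappa y)+d_T(\tau x,\tau y)$. Then
\[
d(x,y)\le L\,D(x,y),\qquad D(x,y)\le(L+1)\,d(x,y)+L .
\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{eq:tame}, because $\kappa$ and
$\tau$ are $1$--Lipschitz. For the first, it is enough to show that
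\[
d(x,y)\le d_\rho(\kappa x,\kappa y)+d_T(\tau x,\tau y).
\]
Let $J$ be the $\rho$--geodesic from $\kappa x$ to $\kappa y$. If $J$ lies
in a leaf, then $x$ and $y$ lie in one strip and the claim is clear.
Otherwise, go from $x$ to $y$ by following $J$ and moving straight across
each strip on the way (part way across, if the strip contains $x$ or $y$).
The length of this path is $\ell_\rho(J)$ plus the length of its image in
$T$. By $(*)$ the image does not backtrack, so its length is
$d_T(\tau x,\tau y)$.
\end{proof}

\subsection{Area of balls}
A ball in $\tilde M$ may meet arbitrarily many strips, but these are
arranged along a bounded number of segments of $T$.

\begin{lemma}\label{lem:area}
Every ball $B=B(x,r)$ in $\tilde M$ has area at most $V(r)$, where the
function $V$ depends only on $L$.
\end{lemma}

\begin{proof}
By \eqref{eq:tame}, $\kappa(B)$ lies in the hyperbolic disk $\Delta$ of
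radius $R=Lr+L$ about $\kappa x$. So the area of the part of $B$ outside the
strips is at most $L^2$ times the hyperbolic area of $\Delta$.

Take the hyperbolic circle of radius $R+L^2+L+1$ about $\kappa x$, and
divide it into $N=N(r,L)$ arcs of hyperbolic length at most $1$. Replace
each arc with the $\rho$--geodesic that has the same endpoints, forming a
closed polygon $P$. Each side has $\rho$--length at most $L$. By
\eqref{eq:tame}, the side and its arc both lie in the closed hyperbolic disk
of radius $L^2+L$ about one of their endpoints, and this disk misses
$\Delta$. Hence $P$ winds once around every point of $\Delta$. Leaves are
unbounded, so every leaf that meets $\Delta$ meets $P$. By $(*)$, the edges
whose strips meet $B$ therefore lie on $N$ geodesic segments of $T$.

For each such edge $e$,
\[
B\cap(c_e\times e)\subset
\big(c_e\cap B_\rho(\kappa x,r)\big)\times\big(e\cap B_T(\tau x,r)\big).
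\]
A geodesic meets a ball of radius $r$ in a set of length at most $2r$. So
each first factor has length at most $2r$, and the second factors have total
length at most $2rN$. Thus the part of $B$ inside the strips has area at
most $4r^2N$.
\end{proof}

\subsection{Changing the metric}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Write $M_i=M(\rho_i,c_i,h)$, and index the objects above by $i=0,1$. Lifting
the isotopy gives a homeomorphism of $\hyp$ that commutes with $\Gamma$ and
carries the leaves of $c_0$ to those of $c_1$. We use it to identify both
dual trees, equivariantly, with one tree $T$.

This homeomorphism moves points a bounded distance, so the leaves $c_e^0$
and $c_e^1$ dual to an edge $e$ are at finite hyperbolic Hausdorff distance.
By \eqref{eq:tame}, both are hyperbolic quasi-geodesics with constants
depending only on $L$. By the Morse lemma, their Hausdorff distance is at
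most a constant $C=C(L)$.

Let $x\in\tilde M_0$. There is an edge $e$ containing $\tau_0x$ such that
$\dhyp(\kappa_0x,c_e^0)\le L$. This is clear if $x$ lies in a strip.
Otherwise, take a leaf hyperbolically nearest to $\kappa_0x$. It is at
distance at most $\diam\Sigma\le L$, and it bounds the region containing
$\kappa_0x$. Now choose $p\in c_e^1$ with $\dhyp(\kappa_0x,p)\le L+C$, and
set
\[
\Phi x=(p,\tau_0x)\in c_e^1\times e\subset\tilde M_1 .
\]
Make these choices for one point in each $\Gamma$--orbit, and extend $\Phi$
equivariantly. Then for all $x$,
\[
\tau_1\Phi x=\tau_0x,\qquad\dhyp(\kappa_1\Phi x,\kappa_0x)\le L+C,
\]
and so $|D_1(\Phi x,\Phi y)-D_0(x,y)|\le2(L+C)$ for all $x,y$. By
Lemma~\ref{lem:distance}, $\Phi$ satisfies \eqref{eq:qi} with $A$ depending
only on $L$. Lemma~\ref{lem:area} and Theorem~\ref{thm:criterion} complete
the proof.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

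To apply Theorem~\ref{thm:compare}, we need flat metrics on thick surfaces
to be uniformly tame.

\begin{lemma}\label{lem:flat}
Let $\Sigma$ be a closed $\epsilon$--thick hyperbolic surface, and let $q$
be a holomorphic quadratic differential on $\Sigma$ with
$a^{-1}\le\|q\|\le a$. Then $\diam\Sigma\le L$ and $|q|^{1/2}$ is $L$--tame,
where $L$ depends only on $\epsilon$, $a$, and the genus.
\end{lemma}

\begin{proof}
The bounds on area and injectivity radius bound the diameter. Consider all
holomorphic functions $f$ on the unit disk $\disk$ for which $f\,dz^2$ is
the pullback of such a $q$ by a holomorphic universal covering
$\disk\to\Sigma$. On each compact subset of $\disk$ these coverings have
uniformly bounded multiplicity, so the integrals of $|f|$ over it are
uniformly bounded. Hence the functions $f$ are locally uniformly bounded and
form a normal family. By the diameter bound, some fixed compact disk maps
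onto $\Sigma$, and the integral of $|f|$ over it is at least $a^{-1}$. So no
limit of the family vanishes identically.

Any point of $\Sigma$ can be the image of $0$, so the bound on $|f(0)|$
gives the first inequality in \eqref{eq:tame}.

For the second, we claim that there is a uniform $\delta>0$ such that every
path from $0$ to $\{|z|=1/2\}$ has $|f|^{1/2}$--length at least $\delta$.
Otherwise there are functions $f_n\to f\not\equiv0$ and such paths whose
$|f_n|^{1/2}$--lengths tend to zero. Choose $0<r_1<r_2<1/2$ so that $f$ has
no zeros in the annulus $\{r_1\le|z|\le r_2\}$. All the paths cross this
annulus, and $|f_n|$ is uniformly bounded below on it for large $n$. This is
a contradiction.

Since $\dhyp(0,1/2)<2$, a path of $q$--length less than $\delta$ has
endpoints at hyperbolic distance less than $2$. Subdividing a $q$--geodesic
gives $\dhyp\le(2/\delta)\,d_q+2$.
\end{proof}

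\begin{proof}[Proof of Theorem~\ref{thm:main} for closed surfaces]
The first two steps also apply when $S$ has punctures.

\smallskip\noindent\emph{Step 1: Reductions.}
The statement is invariant under the mapping class group. By the
compactness of the thick part of moduli space \cite{Mumford,Bers}, we may
assume that $X$ lies in a compact set $\K\subset\T(S)$ depending only on
$\epsilon$. The pairs $(X,\lambda)$ with $X\in\K$ and $\ell_X(\lambda)=1$
form a compact set, so $q=q(X,\lambda)$ satisfies $a^{-1}\le\|q\|\le a$ for
some $a=a(\epsilon,S)$.

For fixed $X$ and $t$, both $\gr(e^{2t}\lambda,X)$ and $\G(t,\lambda,X)$ are
continuous in $\lambda$. It is therefore enough to prove the bound when
$\lambda=w\gamma$ is a weighted simple closed curve of unit length.

\smallskip\noindent\emph{Step 2: Both rays insert a cylinder.}
Let $c_0$ be the geodesic in the class $\gamma$ for the hyperbolic metric
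$\rho_X$, and let $c_1$ be the central closed trajectory of the cylinder of
$q$. These simple closed curves are homotopic, hence ambient isotopic. Put
$h=e^{2t}w$, and define $t'$ by $e^{2t'}=1+e^{2t}$. Then
\begin{equation}\label{eq:rays}
M(\rho_X,c_0,h)=\gr(e^{2t}\lambda,X),\qquad
M(|q|^{1/2},c_1,h)=\G(t',\lambda,X).
\end{equation}
The first equality is the definition of grafting. In the second, both sides
are obtained by replacing the cylinder of height $w$ with one of height
$w+h=e^{2t'}w$, keeping the circumference and the boundary identifications.
The markings agree: the stretch map followed by the collapsing map fixes the
complement of the cylinder and preserves each horizontal segment across it,
so it is homotopic to the identity.

Since $t\ge0$,
\begin{equation}\label{eq:shift}
d_\T\big(\G(t',\lambda,X),\G(t,\lambda,X)\big)=t'-t\le\tfrac12\log2 .
\end{equation}

\smallskip\noindent\emph{Step 3: Comparison.}
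Suppose that $S$ is closed, and take $\Sigma=X$. The metric $\rho_X$ is
$1$--tame. By Lemma~\ref{lem:flat}, $\diam X\le L$ and $|q|^{1/2}$ is
$L$--tame for some $L=L(\epsilon,S)$. Theorem~\ref{thm:compare}, together
with \eqref{eq:rays} and \eqref{eq:shift}, gives the result with
$K=K_0(L)+\frac12\log2$.
\end{proof}

\section{Surfaces with punctures}\label{sec:punctures}

Now let $S$ have $p\ge1$ punctures, and keep the notation of Steps 1 and 2.
It remains to bound the distance between the two surfaces in
\eqref{eq:rays}.

\subsection{A branched cover}
The free group $\pi_1(S)$ is residually finite. So it has a normal subgroup
of finite index $n$ that contains none of $g,g^2,\dots,g^6$ for any simple
loop $g$ around a puncture. Fix the corresponding cover of $S$, and fill in
its punctures to get a closed surface $\hat S$. The local degree at each
added point is at least $7$, and $\chi(\hat S)\le n\,(\chi(S)+p/7)<0$.

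Lifting complex structures gives a map $Y\mapsto\hat Y$ from $\T(S)$ to
$\T(\hat S)$. A quadratic differential on $Y$ with at most simple poles at
the punctures lifts to a holomorphic one on $\hat Y$. Thus a Teichm\"uller
map lifts to a Teichm\"uller map with the same dilatation, and by
Teichm\"uller's theorem,
\begin{equation}\label{eq:cover}
d_\T(\hat Y,\hat Z)=d_\T(Y,Z).
\end{equation}
In particular, $\Sigma=\hat X$ lies in a compact set when $X\in\K$, so it is
uniformly thick. Let $\rhohyp$ be the hyperbolic metric of the closed
surface $\Sigma$. The lift $\hat q$ of $q$ has norm $n\|q\|$. By
Lemma~\ref{lem:flat}, $\diam\Sigma$ is bounded and $\rho_1=|\hat q|^{1/2}$
is tame, with constants depending only on $\epsilon$ and $S$.

\subsection{Capping the cusps}
The cusp neighborhoods in $X$ bounded by horocycles of length $1$ are
embedded, pairwise disjoint, and disjoint from all simple closed geodesics
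\cite[\S4.4]{Buser}. So the lift $\hat\rho_X$ of $\rho_X$ has disjoint
embedded cusps, bounded by horocycles of length $7>2\pi$, that miss the
preimage of $c_0$. Each of these has a holomorphic coordinate $\zeta$ in
which
\[
\hat\rho_X=\frac{|d\zeta|}{|\zeta|\,(1-\log|\zeta|)},
\qquad 0<|\zeta|<b,\quad\text{where } b=e^{1-2\pi/7}>1 .
\]
Define a conformal metric $\rho_0$ on $\Sigma$ to be $|d\zeta|$ on each cap
$\{|\zeta|\le1\}$, and $\hat\rho_X$ elsewhere.

\begin{lemma}\label{lem:cap}
The metric $\rho_0$ is $L$--tame for some $L=L(\epsilon,S)$.
\end{lemma}

\begin{proof}
As a function of $u=\log|\zeta|$, the logarithm of the density of $\rho_0$
is $0$ for $u\le0$ and $-u-\log(1-u)$ for $u\ge0$. This function is convex.
Smoothing it near $u=0$ shows that $\rho_0$ is a uniform limit of smooth
metrics of nonpositive curvature. Hence $d_{\rho_0}$ is $\mathrm{CAT}(0)$,
and $\log\rho_0$ and $\rho_0^2$ are subharmonic in every holomorphic
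coordinate.

Each cap has area $\pi$ and replaces a cusp of area $2\pi$, so
$\area(\rho_0)\le2\pi n|\chi(S)|$. Every holomorphic universal covering
$\disk\to\Sigma$ is injective on a disk of uniform radius about $0$. The
mean value inequality for $\rho_0^2$ on this disk gives
$\rho_0\le L\rhohyp$.

In the other direction, the Schwarz lemma gives $\rhohyp\le\hat\rho_X$ away
from the added points. Applied to the disk $\{|\zeta|<b\}\subset\Sigma$, it
gives $\rhohyp\le\frac{2b}{b^2-1}|d\zeta|$ on each cap. After increasing $L$
we have $\rhohyp\le L\rho_0$ everywhere, and so $\dhyp\le L\,d_{\rho_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for punctured surfaces]
Let $\hat c_i\subset\Sigma$ be the preimage of $c_i$. It is a
$\rho_i$--geodesic multicurve, and a compactly supported isotopy of $X$ from
$c_0$ to $c_1$ lifts to an isotopy of $\Sigma$ from $\hat c_0$ to
$\hat c_1$. Inserting cylinders commutes with passing to the cover, and
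capping changes neither the complex structure nor the metric near
$\hat c_0$. Hence $M(\rho_0,\hat c_0,h)$ and $M(\rho_1,\hat c_1,h)$ are the
images in $\T(\hat S)$ of the two surfaces in \eqref{eq:rays}. By
Theorem~\ref{thm:compare}, their distance is at most $K_0(L)$ for some
$L=L(\epsilon,S)$. Now \eqref{eq:cover} and \eqref{eq:shift} give the
theorem with $K=K_0(L)+\frac12\log2$.
\end{proof}

\end{document}
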